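\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mon}{\mathcal{G}}

\begin{document}

\title[Monodromy at infinity of branched covers]{Monodromy at infinity of branched covers and Vuorinen's question in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a proper, discrete and open mapping of degree $120$ from the unit ball of $\R^4$ onto a domain in $\R^4$ whose branch set is compact. This gives a negative answer to a 1979 question of Vuorinen in the only dimension in which it was open. The example is dictated by monodromy. We prove that the monodromy at infinity of any counterexample is perfect, and deduce that it is the binary icosahedral group and that the degree is $120$.
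\end{abstract}

\maketitle

\section{Introduction}

By a \emph{branched cover} we mean a continuous, discrete and open mapping $f\colon X\to Y$. Its \emph{branch set} $B_f$ consists of the points at which $f$ fails to be a local homeomorphism, and $f$ is \emph{proper} if compact subsets of $Y$ have compact pre-images. In the plane, $z\mapsto z^2$ is a proper branched cover of the unit disk with a single branch point. In higher dimensions the branch sets of the familiar proper examples, such as the winding maps, reach the boundary of the unit ball $B^n$. In 1979 Vuorinen \cite[Remarks 3.7]{Vuorinen79} asked whether this is unavoidable: \emph{Let $n\ge 3$ and let $f\colon B^n\to fB^n\subset\R^n$ be a proper branched cover with compact branch set. Is $f$ a homeomorphism?} See also \cite[p.~193]{Vuorinen-book}.

Kauranen, Luisto and Tengvall \cite{KLT} gave a positive answer for $n=3$, and in all dimensions when $B_f=\emptyset$. Recently Zhong \cite{Zhong} gave a positive answer for $n\ge5$. He also treated quasiregular mappings in dimension four, using the gauge theory of Donaldson and Sullivan, and left the question itself open for $n=4$.

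We approach the remaining case through an idea of Aaltonen and Pankka \cite{AP}. They observed that, near a point where $fB_f$ has codimension greater than two, Alexander duality leaves no room for abelian coverings of the complement of $fB_f$. The local monodromy group is therefore \emph{perfect}, that is, equal to its commutator subgroup. It need not be trivial. Let $\Gamma\cong\SL(2,5)$ be the binary icosahedral group, which has order $120$, and let $P=S^3/\Gamma$ be the Poincar\'e homology sphere. The double suspension of the covering $S^3\to P$ is a branched cover $S^5\to S^5$ having local monodromy $\Gamma$ along a circle; see \cite{AP} and Church and Timourian \cite{CT}.

When $B_f$ is compact, the end of the target can play the role of such a point. We show that in dimension four both phenomena persist there. Duality forces the monodromy to be perfect, and the covering $S^3\to P$ does occur. The second statement is the main result of this article.

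\begin{Thm}\label{thm:main}
There exist a bounded contractible domain $\Omega\subset\R^4$ and a proper branched cover $f\colon B^4\to\Omega$ of degree $120$ whose branch set is compact.
\end{Thm}

Together with \cite{KLT} and \cite{Zhong}, this completes the answer to the question.

\begin{Cor}\label{cor:all}
For $n\ge3$, the answer to Vuorinen's question is positive if and only if $n\ne4$.
\end{Cor}

The degree in Theorem \ref{thm:main} is the only possible one. To state this precisely, we call the monodromy group of $f$ over a sufficiently small connected neighborhood of the end of $\Omega$ the \emph{monodromy at infinity} $\Mon_f(\infty)$; see Section \ref{sec:mon}.

\begin{Thm}\label{thm:rigid}
Let $f\colon B^4\to\Omega$ be a proper branched cover onto a domain in $\R^4$, and suppose that $B_f$ is compact and non-empty. Then $\Omega$ is acyclic, $\Mon_f(\infty)\cong\SL(2,5)$, and $f$ has degree $120$.
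\end{Thm}

Let us relate the proofs to earlier work. For quasiregular mappings Zhong also arrives at the Poincar\'e sphere, on the way to a contradiction. He uses quasiregularity to attach a manifold boundary to $\Omega$, whereas Theorem \ref{thm:rigid} needs no such boundary. The steps that we share with \cite{Zhong} are indicated in Section \ref{sec:rigid} and are proved there.

The domain in Theorem \ref{thm:main} is the interior of Freedman's contractible manifold bounded by $P$. The task is to extend $S^3\to P$ to a branched cover when the source, the target and the degree are all prescribed. We cut the target along disks, make their pre-images connected, and apply extension theorems for covers of cells. This strategy goes back to Edmonds \cite{Edmonds} in dimension three. In dimension four, Piergallini and Zuddas \cite{PZ2} obtained covers of particular closed manifolds by cutting along submanifolds; see also the account of their recent work with Bais in \cite[Section 1.2]{Zhong}. We rely on their extension theorem \cite{PZ}, and we borrow from \cite{PZ} the idea of allowing one wild point. Here the wild point has a second use. It is the only point of its fiber, and this supplies the surjectivity on fundamental groups that each cut requires.

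Finally, the example settles a related problem of Vuorinen \cite[9.18]{Vuorinen-book}; see also \cite{KLT}. A relatively compact domain $U$ is a \emph{normal domain} of $f$ if $f\partial U=\partial fU$. The problem asks whether a branched cover is injective on each ball which is a normal domain and has no branch points on its boundary.

\begin{Thm}\label{thm:normal}
There exists a proper branched cover $h\colon\R^4\to\R^4$ for which $B^4$ is a normal domain, $B_h\cap\partial B^4=\emptyset$, and $h|_{B^4}$ is not injective.
\end{Thm}

Section \ref{sec:pre} collects the results that we quote. In Section \ref{sec:main} we derive Theorem \ref{thm:main} from an extension theorem for coverings of homology spheres. Section \ref{sec:rigid} contains the duality argument and the proof of Theorem \ref{thm:rigid}, and Theorem \ref{thm:normal} is proved in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

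Manifolds are topological unless they are said to be PL, and boundaries carry the induced orientation. A space is \emph{acyclic} if it has the integral homology of a point. We use freely the standard facts on collars, regular neighborhoods, general position and handles; see \cite{RS}.

We use Tietze's theorem in the following form. A map from a closed subset $C$ of a metric space into a cube, or into $[0,\infty)$, has an extension which takes the complement of $C$ into the interior of the cube, or into $(0,\infty)$, respectively. To see this, adjust any extension using the distance from $C$.

\subsection{Monodromy at infinity}\label{sec:mon}

Let $f\colon X\to Y$ be a proper branched cover between connected oriented manifolds without boundary. Then $f$ is surjective, its fibers are finite, and its degree $d$ is non-zero. We choose the orientations so that $d>0$. Over $Y\setminus fB_f$ the map is a $d$-fold covering, and $d=1$ only if $f$ is a homeomorphism; see V\"ais\"al\"a \cite{Vaisala}.

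Suppose that $B_f$ is compact and that $Y$ is a Euclidean domain with one end. Then $Y$ is exhausted by compact polyhedra $K\supset fB_f$ for which $Y\setminus K$ is connected. Let $G_K$ be the image of $\pi_1(Y\setminus K)$ in the permutation group of a fiber of $f$. If $K\subset K'$ and the base point is outside $K'$, then $G_{K'}\subset G_K$. These finite groups therefore stabilize, and the stable group is $\Mon_f(\infty)$.

\subsection{PL covers}

A PL map between oriented PL $m$-manifolds is \emph{positive} if it embeds each $m$-simplex of some locally finite triangulation, preserving orientation. In the interior, a positive map is discrete and has positive local degrees, so it is a branched cover. Positivity is preserved when maps are glued along boundaries.

A \emph{PL cover} is a positive map $p\colon Y\to Y'$ between compact manifolds for which $p^{-1}\partial Y'=\partial Y$. We allow $Y$ to be disconnected. Up to a PL homeomorphism of $Y$, a PL cover is determined by its branch values and its monodromy \cite{Fox}. For $m\le3$, a PL cover is \emph{simple} if its branch values form a properly embedded submanifold of codimension two whose meridians have transpositions as monodromy. This submanifold may be empty.

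Let $M$ be a compact oriented $4$-manifold, let $x\in\interior M$, and let $M\setminus\{x\}$ be given a PL structure. Let $N$ be a compact connected oriented PL $4$-manifold. A continuous map $f\colon M\to N$ is an \emph{almost PL cover} if
\[
f^{-1}\partial N=\partial M,\qquad f^{-1}(f(x))=\{x\},
\]
and $f$ is positive on $M\setminus\{x\}$. Then $f|_{\interior M}$ is a branched cover. Indeed, the restriction $\interior M\setminus\{x\}\to\interior N\setminus\{f(x)\}$ is proper and open, hence surjective. So the image of an open neighborhood $O$ of $x$ contains the neighborhood $\interior N\setminus f(M\setminus O)$ of $f(x)$.

\subsection{Extension theorems}

The first extension result is classical for surfaces. For $3$-manifolds it is due to Berstein and Edmonds.

\begin{Prop}\label{prop:low}
Let $k\in\{2,3\}$, let $F$ be a compact connected oriented PL $k$-manifold, and let $D$ be an oriented PL $k$-cell. Let $p\colon\partial F\to\partial D$ be a simple cover of degree $d\ge3$. If $k=3$, suppose that $\partial F$ is connected. Then $p$ extends to a simple cover $F\to D$.
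\end{Prop}

\begin{proof}
For $k=3$, see \cite[Section 6]{BE}. Let $k=2$, and let $F$ have genus $\gamma$ and $b$ boundary components. The monodromy of $p$ has $b$ cycles, so it is a product of $d-b$ transpositions. Append to this product $b-1$ pairs of equal transpositions which make the generated group transitive, and then $\gamma$ further such pairs. The resulting list defines a connected simple cover $F'\to D$ whose boundary is isomorphic to $p$, and $\chi(F')=2-2\gamma-b$. By the classification of surfaces, the identification $\partial F\to\partial F'$ extends to a PL homeomorphism $F\to F'$.
\end{proof}

In particular, every closed connected oriented PL $3$-manifold is a simple cover of $S^3$ of any given degree $d\ge3$. It suffices to apply the proposition to a $3$-cell and to its closed complement.

A simple cover of $S^3$ is \emph{ribbon fillable} if it is the boundary of a cover of the $4$-ball which is branched over a ribbon surface and has transpositions as meridian monodromies. We need the following two results.
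\begin{itemize}
\item[(PZ)] (Piergallini and Zuddas \cite[Section 1]{PZ}.) \emph{Let $W$ be a compact connected oriented PL $4$-manifold with two boundary components $Y_0$ and $Y_1$. Any two ribbon fillable simple covers $Y_i\to S^3\times\{i\}$ of the same degree $d\ge4$ extend to a PL cover $W\to S^3\times[0,1]$.}
\item[(BP)] (Bobtcheva and Piergallini; see the proposition stated after Theorem 3 in \cite{BP}, and also \cite{BP2}.) \emph{Every simple cover of $S^3$ can be made ribbon fillable by isotopies of its branch link and finitely many Montesinos moves.}
\end{itemize}
A Montesinos move takes place in a $3$-cell which meets the link in two parallel unknotted arcs labelled by distinct transpositions. It inserts or deletes two half-twists if the labels commute, and three half-twists otherwise. Since we allow arbitrary PL singularities, (BP) removes the fillability assumption from (PZ).

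\begin{Prop}\label{prop:four}
The statement \textup{(PZ)} holds for all simple covers $Y_i\to S^3\times\{i\}$ of the same degree $d\ge4$.
\end{Prop}

\begin{proof}
Say that $p_0,p_1\colon Y\to S^3$ are concordant if they are the two ends of a PL cover $Y\times[0,1]\to S^3\times[0,1]$. Concordances can be placed in a collar of $\partial W$. By (BP), it therefore suffices to realize isotopies and Montesinos moves by concordances. For isotopies this is clear.

Consider a move on $p_0$ in a cell $E$. Both before and after the move, the cover over $E$ is the product of an interval and a cover of a disk having two branch values with distinct transpositions. Hence the pre-image of $E$ is a disjoint union of $3$-cells $E_j$. We may thus regard the new cover as a map $p_1\colon Y\to S^3$ which agrees with $p_0$ outside these cells. Take $p_0\times\id$ outside the $4$-cells $E_j\times[0,1]$. Together with $p_0$ and $p_1$ this defines PL covers $\partial(E_j\times[0,1])\to\partial(E\times[0,1])$, which we extend by coning.
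\end{proof}

\subsection{Topological $4$-manifolds}\label{sec:top}

By Freedman \cite{Freedman}, \emph{every homology $3$-sphere bounds a compact contractible $4$-manifold, and every homotopy $4$-sphere is homeomorphic to $S^4$}. The boundary of a compact contractible $4$-manifold $\Delta$ is a homology sphere, and the double of $\Delta$ is a homotopy sphere. Thus $\Delta$ embeds in $\R^4$.

By Quinn \cite{Quinn}, \cite[Section 8.2]{FQ}, \emph{if $M$ is a compact connected $4$-manifold and $x\in\interior M$, then $M\setminus\{x\}$ has a smooth structure, and hence a PL structure}. This structure may be chosen to extend a given PL structure on $\partial M$, since PL structures on $3$-manifolds are unique up to isotopy.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We obtain the example from a more general statement.

\begin{Thm}\label{thm:extension}
Let $\Delta$ be a compact contractible oriented $4$-manifold, $X$ a compact connected oriented $4$-manifold, and $\pi\colon\partial X\to\partial\Delta$ an orientation-preserving covering of degree $d\ge4$. Then $\pi$ extends to a branched cover $f\colon X\to\Delta$ which satisfies $f^{-1}\partial\Delta=\partial X$ and equals $\pi\times\id$ in suitable collars. Moreover, $f^{-1}(f(x))=\{x\}$ for some $x\in\interior X$.
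\end{Thm}

The degree $d\ge4$ is fixed throughout this section. We first treat covers of a cell, following the treatment of topological manifolds in \cite{PZ}.

\begin{Prop}\label{prop:ball}
Let $M$ be a compact connected oriented $4$-manifold with connected boundary, let $x\in\interior M$, and let $M\setminus\{x\}$ have a PL structure. Let $Q=[-1,1]^4$. Then every simple cover $\partial M\to\partial Q$ of degree $d$ extends to an almost PL cover $M\to Q$.
\end{Prop}

\begin{proof}
Let $O\subset\interior M$ be an open $4$-cell containing $x$. Take a regular neighborhood in $M\setminus\{x\}$ of a compact polyhedron containing $M\setminus O$, and let $C$ be the $x$-component of its closed complement in $M$. Add to $C$ the components of $O\setminus C$ which are relatively compact in $O$. Now both $C$ and its complement in $O\cup\{\infty\}\approx S^4$ are connected. By the Mayer--Vietoris sequence, the PL $3$-manifold $\partial C$ is connected.

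In this way we find compact connected neighborhoods $M=C_0\supset C_1\supset\cdots$ of $x$, with connected PL boundaries, for which $C_{i+1}\subset\interior C_i$ and $\bigcap_iC_i=\{x\}$. Each $W_i=C_i\setminus\interior C_{i+1}$ is a compact PL manifold with two boundary components. It is connected because $C_i$ and $\partial C_{i+1}$ are.

Let $Q_i=2^{-i}Q$. For $i\ge1$, choose a simple cover $\partial C_i\to\partial Q_i$ of degree $d$, and for $i=0$ take the given one. By Proposition \ref{prop:four}, these extend to PL covers $W_i\to Q_i\setminus\interior Q_{i+1}$. Their union, together with $x\mapsto0$, is an almost PL cover.
\end{proof}

To reduce other targets to a cell, we use a class of continuous maps which is stable under cutting. Let $M$ be a compact oriented $4$-manifold without closed components, let $x\in\interior M$, and let $M\setminus\{x\}$ have a PL structure. Let $N$ be a compact connected oriented PL $4$-manifold with non-empty boundary. We call a continuous map $g\colon M\to N$ \emph{admissible} if
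\begin{itemize}
\item[(A1)] $g^{-1}\partial N=\partial M$, and $g|_{\partial M}\colon\partial M\to\partial N$ is a simple cover of degree $d$;
\item[(A2)] $g^{-1}(y)=\{x\}$, where $y=g(x)$.
\end{itemize}
We denote by $L\subset\partial N$ the link of branch values of $g|_{\partial M}$.

\begin{Lem}\label{lem:fiber}
Let $g\colon M\to N$ be admissible. Let $D\subset N\setminus\{y\}$ be a closed set for which $N\setminus D$ is connected and meets $\partial N$. Then the $x$-component $V$ of $M\setminus g^{-1}D$ contains $\partial M\setminus g^{-1}D$, and $g_*\colon\pi_1(V)\to\pi_1(N\setminus D)$ is surjective. In particular, $M$ is connected.
\end{Lem}

\begin{proof}
Each component $V'$ of $M\setminus g^{-1}D$ maps properly into $N\setminus D$, and the degree of this map can be computed on the boundary. By (A1), the degree is positive if $V'$ meets $\partial M$. In that case $y\in gV'$, and so $V'=V$ by (A2). This proves the first claim. The case $D=\emptyset$ shows that $M$ is connected.

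Lift $g|_V$ to the connected covering space of $N\setminus D$ which corresponds to $g_*\pi_1(V)$. The lift is proper and, for the same reason as above, has positive degree. It is therefore surjective. Hence each point over $y$ is the image of $x$, and the covering has one sheet.
\end{proof}

The pre-images of our cutting disks are produced by the next lemma.

\begin{Lem}\label{lem:split}
Let $W$ be a compact connected PL manifold of dimension $m\ge3$. Suppose that $\partial W=A^+\cup A^-$, where $A^\pm$ are compact PL $(m-1)$-manifolds meeting exactly in their common non-empty boundary. Then $W=W^+\cup W^-$, where $W^\pm$ are compact PL $m$-manifolds, $W^\pm\cap\partial W=A^\pm$, and $W^+\cap W^-$ is a connected, properly embedded, bicollared PL hypersurface with boundary $A^+\cap A^-$.
\end{Lem}

\begin{proof}
Push the interior of $A^-$ into $\interior W$ along a collar. Let $W^-$ be the region swept out and $W^+$ its closed complement. Then $W^+$ is connected, and only the connectedness of the hypersurface may fail. If it does, join two components by an arc through the interior of $W^+$, and move a regular neighborhood of the arc from $W^+$ to $W^-$. Since $m\ge3$, the new $W^+$ is connected, and the two components are replaced by their connected sum. After finitely many steps the hypersurface is connected.
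\end{proof}

The main step is to make an admissible map a branched cover over a handle. Below we identify $D$ with $D\times\{0\}$.

\begin{Prop}\label{prop:cut}
Let $g\colon M\to N$ be admissible, $k\in\{2,3\}$ and $c=4-k$. Let $D$ be a PL $k$-cell, and let $D\times\R^c$ be PL embedded as an open subset of $N\setminus\{y\}$ meeting $\partial N$ in $\partial D\times\R^c$. Suppose that $N\setminus D$ is connected and that, over $\partial D\times\R^c$, the map $g$ has the form
\[
p\times\id\colon S\times\R^c\to\partial D\times\R^c
\]
for a simple cover $p\colon S\to\partial D$. If $k=3$, suppose also that $S$ is connected.

Then there exist an admissible map $\tilde g\colon M\to N$, equal to $g$ on $\partial M$, and a $c$-cube $J\subset\R^c$ so that, over $D\times J$, the map $\tilde g$ has the form
\[
q\times\id\colon F\times J\to D\times J.
\]
Here $F$ is a compact connected PL $k$-manifold with boundary $S$, the product $F\times J$ is PL embedded in $M\setminus\{x\}$, and $q$ is a simple cover extending $p$.
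\end{Prop}

\begin{proof}
We modify $g$ several times, keeping it admissible and fixed on $\partial M$. At each stage we write
\[
Z=g^{-1}D\quad\text{and}\quad U=g^{-1}(D\times\R^c).
\]
Thus $Z$ is compact, and $U$ is an open neighborhood of $Z$ in $M\setminus\{x\}$.

\emph{Step 1. We may assume that $M\setminus Z$ is connected.} Let $V$ be the $x$-component of $M\setminus Z$. By Lemma \ref{lem:fiber}, the other components miss $\partial M$. Extend $g|_Z$ to a map $M\setminus V\to D$ which takes these components into $\interior D$, and keep $g$ on $V$. Since the frontier of $V$ lies in $Z$, the new map is continuous. It is admissible, and the pre-image of $N\setminus D$ is $V$.

\emph{Step 2. We may assume that $Z$ lies in one component of $U$.} Let $U_0,\ldots,U_r$ be the components of $U$ which meet $Z$, where $U_0$ meets $\partial M$. Put
\[
V^*=\interior M\setminus(Z\cup\{x\})\quad\text{and}\quad N^*=\interior N\setminus(D\cup\{y\}).
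\]
Removing the boundary and an interior point does not change the fundamental group of a connected $4$-manifold. So, by Step 1 and Lemma \ref{lem:fiber}, $V^*$ is connected and $g\colon V^*\to N^*$ is surjective on fundamental groups.

Let $1\le i\le r$. We have $U_i\not\subset Z$, since otherwise $U_i$ would be open and closed in $M$. Choose $a_i\in U_i\cap V^*$, and let $O_i$ be the component of $\interior D\times(\R^c\setminus\{0\})$ containing $g(a_i)$. Since $U_0$ contains a component of $S\times\R^c$, there are distinct points $b_i\in U_0\cap V^*$ with $g(b_i)\in O_i$. By the surjectivity, there is a path $\alpha_i$ in $V^*$ from $a_i$ to $b_i$ whose image is homotopic in $N^*$, with fixed end points, to a path in $O_i$. By general position, we may take the $\alpha_i$ to be disjoint PL arcs.

Choose a closed subarc $\alpha_i'$ of the interior of $\alpha_i$ so that $g(\alpha_i\setminus\interior\alpha_i')\subset O_i$. Then $g|_{\alpha_i'}$ is also homotopic into $O_i$ with fixed end points. Let $A=\bigcup_i\alpha_i$ and $A'=\bigcup_i\alpha_i'$. Each $U_j\setminus A'$ is connected. It therefore contains a compact connected set $K_j$ which contains $Z\cap U_j$ and the end points of the arcs $\alpha_i$ lying in $U_j$.

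The homotopies above define a homotopy of $g|_A$ which is stationary outside $A'$. Extend it to a homotopy of $g\colon V^*\to N^*$. Then cut it off by a function which equals $1$ on $A'$ and has compact support in $V^*\setminus\bigcup_jK_j$. The resulting map is admissible and has the same set $Z$. It takes the connected set $A\cup\bigcup_jK_j\supset Z$ into $D\times\R^c$, as required.

\emph{Step 3. Construction of $F$.} Write $g=(v,u)\colon U\to D\times\R^c$, and note that $u$ is proper. By Step 2, there is a compact connected PL $4$-manifold $W\subset U$ which is a neighborhood of $Z$ in $M$. Let $T$ be the closure of $U\setminus W$ in $U$. Then $|u|$ has a positive lower bound on $T$.

After a small perturbation, compactly supported in $U$ and fixed on $\partial M$, the map $u$ is affine on the simplices of a triangulation of $W$. After a small translation of the coordinates of $\R^c$, its first coordinate $u_1$ vanishes at no vertex. We make both changes so small that $u$ still has no zeros on $T$. Since $\partial W\subset T\cup\partial M$, the zero set of $u|_{\partial W}$ is $S=S\times\{0\}$. Near $S$, the manifold $\partial W$ coincides with $S\times\R^c$ and $u$ is the projection.

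Apply Lemma \ref{lem:split} to $W$ and the sets $\{\pm u_1\ge0\}\cap\partial W$. We obtain a decomposition $W=W^+\cup W^-$ along a connected $3$-manifold $F_1$ with
\[
\partial F_1=\{u_1=0\}\cap\partial W.
\]
If $c=1$, set $F=F_1$. If $c=2$, the curves $S$ divide $\partial F_1$ into the two surfaces $\{\pm u_2\ge0\}\cap\partial F_1$. A second application of the lemma then gives a decomposition $F_1=F_1^+\cup F_1^-$ along a connected surface $F$. In both cases $F$ is a connected $k$-manifold and $F\cap\partial W=\partial F=S$.

For a small cube $J_0$ centered at the origin, the inclusion of $S\times J_0$ extends to a PL embedding of $F\times J_0$ onto a neighborhood of $F$ in $M$ which lies in $W\setminus T$ and meets $\partial W$ in $S\times J_0$. For $c=1$ this is a bicollar of $F$ extending the given bicollar of $S$. For $c=2$ we take first a bicollar of $F$ in $F_1$ and then one of $F_1$ in $W$, each extending the given product structure near $S$. Let $s_i$ be the coordinates of $J_0$. Within $F\times J_0$, the set $W^\pm$ is given by $\pm s_1\ge0$. For $c=2$, the set $F_1^\pm$ is given there by $s_1=0$ and $\pm s_2\ge0$.

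Orient $F$ and $D$ so that $F\times J_0$ and $D\times J_0$ have the orientations of $M$ and $N$. By (A1), $p\colon\partial F\to\partial D$ preserves orientation. By Proposition \ref{prop:low}, it extends to a simple cover $q\colon F\to D$.

\emph{Step 4. Construction of $\tilde g$.} On the closed set $C=\partial W\cup(F\times J_0)$, define $(\tilde v,\tilde u)$ to be $(v,u)$ on $\partial W$ and $q\times\id$ on $F\times J_0$. The definitions agree on $S\times J_0$. We extend the coordinates over $W$ by Tietze's theorem.

Extend $\tilde v$ so that it maps $W\setminus C$ into $\interior D$. Extend $\tilde u_1$ by zero on $F_1$, and then so that it is positive on $W^+\setminus F_1$ and negative on $W^-\setminus F_1$. If $c=2$, extend $\tilde u_2$ first over $F_1$, so that it is positive on $F_1^+\setminus F$ and negative on $F_1^-\setminus F$, and then arbitrarily from $C\cup F_1$ to $W$. By Step 3, these sign conditions already hold on $C$.

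Let $\tilde g=(\tilde v,\tilde u)$ on $W$ and $\tilde g=g$ elsewhere. Then $\tilde g$ is admissible, agrees with $g$ on $\partial M$, and satisfies $\tilde g^{-1}D=F$. The compact set $\tilde g(M\setminus(F\times\interior J_0))$ misses $D$. Hence it misses $D\times J$ for a sufficiently small cube $J\subset\interior J_0$ centered at the origin. This cube has the required property.
\end{proof}

A \emph{$2$-handlebody} is here an oriented PL $4$-manifold built from one $0$-handle and finitely many $1$- and $2$-handles. Its boundary is connected.

\begin{Prop}\label{prop:handle}
Let $g\colon M\to N$ be admissible, where $N$ is a $2$-handlebody. Then $g|_{\partial M}$ extends to an almost PL cover $M\to N$.
\end{Prop}

\begin{proof}
Suppose that Proposition \ref{prop:cut} has been applied to the cocore $D$ of a handle of highest index. Put
\[
N'=N\setminus(D\times\interior J)\quad\text{and}\quad M'=\tilde g^{-1}N'=M\setminus(F\times\interior J).
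\]
Then $N'$ is PL homeomorphic to $N$ with this handle deleted. Since $M$ is connected, $M'$ has no closed components. The map $\partial M'\to\partial N'$ is the union of a restriction of $g|_{\partial M}$ and of $q\times\id\colon F\times\partial J\to D\times\partial J$, so it is a simple cover of degree $d$. Thus $\tilde g\colon M'\to N'$ is admissible. An almost PL cover $M'\to N'$ extending its boundary values, together with $q\times\id$ on $F\times J$, gives the desired extension on $M$. It therefore suffices to show that we can remove the handles one at a time and then apply Proposition \ref{prop:ball}. We keep the notation $g\colon M\to N$ after each removal.

By adding a cancelling pair, we may assume that there is at least one $2$-handle. After an isotopy, the cocore $D$ of a $2$-handle has a product neighborhood $D\times\R^2$ which misses $y$ and $L$. Over $\partial D\times\R^2$ the map $g$ is an ordinary covering, and hence a product. Since $N\setminus D$ is connected, Proposition \ref{prop:cut} applies. In this way we remove all $2$-handles. Afterwards the following holds:
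\begin{itemize}
\item[$(*)$] there is a PL $2$-cell $E\subset\partial N$, transverse to $L$ and with $\partial E\cap L=\emptyset$, for which $g^{-1}E$ is connected.
\end{itemize}
Indeed, take $E=D\times\{s\}$ with $s\in\partial J$ from the last removal. Its pre-image is $F\times\{s\}$.

Now let $D$ be the cocore of a $1$-handle. It does not separate $N$. Any two PL $2$-cells in the connected $3$-manifold $\partial N$ are ambient isotopic, so we may assume that $E\subset\partial D$. By general position, we may also assume that $\partial D$ is transverse to $L$ and that $y\notin D$. Each component of $S=g^{-1}\partial D$ maps onto $\partial D$, and thus meets $g^{-1}E$. Hence $S$ is connected.

Choose a bicollar $D\times\R$ which misses $y$ and meets $L$ in $(L\cap\partial D)\times\R$. Since a PL cover is determined by its monodromy, $g$ is a product over $\partial D\times\R$. So Proposition \ref{prop:cut} applies again. After the removal, $(*)$ holds for the cell $E\times\{s\}$ with any $s\in\R\setminus J$.

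When all $1$-handles have been removed, $N$ is a PL $4$-cell. Each component of $\partial M$ maps onto $\partial N$, so $\partial M$ is connected by $(*)$. The manifold $M$ is connected by Lemma \ref{lem:fiber}, and Proposition \ref{prop:ball} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extension}]
We first extend $\pi$ to a continuous map having a one-point fiber. Let $Q\subset\interior X$ and $Q'\subset\interior\Delta$ be closed round balls in charts, with centers $x$ and $y$. Put $X'=X\setminus\interior Q$ and $\Delta'=\Delta\setminus\interior Q'$. The manifold $\Delta'$ is simply connected, and $H_*(\Delta',\partial Q')\cong H_*(\Delta,Q')=0$. Hence there is a deformation retraction $\rho\colon\Delta'\to\partial Q'\approx S^3$. Since
\[
H^4(X',\partial X;\Z)\cong H_0(X',\partial Q;\Z)=0,
\]
Hopf's extension theorem shows that $\rho\circ\pi$ extends to a map $X'\to\partial Q'$. By homotopy extension, $\pi$ extends to a map $X'\to\Delta'$ taking $\partial Q$ into $\partial Q'$. Coning over $Q$, we obtain an extension $g\colon X\to\Delta$ of $\pi$ with $g^{-1}(y)=\{x\}$.

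Attach exterior collars,
\[
X^+=X\cup(\partial X\times[0,1])\quad\text{and}\quad\Delta^+=\Delta\cup(\partial\Delta\times[0,1]),
\]
and extend $g$ by $\pi\times\id$. There are homeomorphisms $X^+\to X$ and $\Delta^+\to\Delta$ given by $(z,1)\mapsto z$ on the boundaries. It is therefore enough to construct $f\colon X^+\to\Delta^+$. By Section \ref{sec:top}, we may regard $\Omega=\interior\Delta^+$ as a domain in $\R^4$, with the induced PL structure. Note that $g$ is a covering over $\Omega\setminus\Delta$.

We claim that $\Delta$ lies in the interior of a $2$-handlebody $N\subset\Omega$. Let $N_1\subset\Omega$ be a compact connected PL $4$-manifold with $\Delta\subset\interior N_1$. It has a handle decomposition with one $0$-handle and no $4$-handles. The cocores of the $3$-handles are disjoint arcs with end points on $\partial N_1$. For small $\varepsilon>0$, the open set $\Delta_\varepsilon=\Delta\cup(\partial\Delta\times[0,\varepsilon))$ lies in $\interior N_1$. It is simply connected, and $\Delta_\varepsilon\setminus\Delta$ is connected. So every subarc in $\Delta_\varepsilon$ with end points outside $\Delta$ is homotopic, with fixed end points, to a path in $\Delta_\varepsilon\setminus\Delta$. Finitely many such replacements move the cocores off $\Delta$.

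In a $4$-manifold, two systems of disjoint proper arcs which are homotopic with fixed end points are ambient isotopic. We may thus assume that the cocores miss $\Delta$. Removing thin regular neighborhoods of them from $N_1$ leaves the required $N$.

The set $M=g^{-1}N$ is a compact $4$-manifold which contains $X$ in its interior, and $g\colon\partial M\to\partial N$ is a $d$-fold covering. Every point of $N\setminus\Delta$ can be joined to $\Delta$ by a path in $N$. Lifting such paths until they reach $\Delta$, we see that $M$ is connected. Pull back the PL structure of $\Omega\setminus\interior N$ by $g$. By Quinn's theorem, the resulting structure on $\partial M$ extends over $M\setminus\{x\}$. Then $g|_M$ is admissible.

By Proposition \ref{prop:handle}, we may replace $g|_M$ by an almost PL cover with the same boundary values. The resulting map $f\colon X^+\to\Delta^+$ is positive on $\interior X^+\setminus\{x\}$, is a branched cover on $\interior M$, and equals $\pi\times\id$ outside $M$. Also $f^{-1}(f(x))=\{x\}$. Thus $f$ has all the required properties.
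\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Freedman's theorems, the Poincar\'e sphere $P$ bounds a compact contractible $4$-manifold $\Delta\subset\R^4$. Apply Theorem \ref{thm:extension} to the closed unit ball and the universal covering $S^3\to P$, with compatible orientations. Let $\Omega=\interior\Delta$. Since $f^{-1}\partial\Delta=S^3$, the restriction $f\colon B^4\to\Omega$ is a proper branched cover of degree $120$. It is a local homeomorphism in a collar of $S^3$, so its branch set is compact.
\end{proof}

\begin{Rem}
The map is PL outside one point, but only with respect to the structure on the punctured ball constructed above. We do not claim that this structure is standard. By Zhong's theorem for quasiregular mappings \cite{Zhong}, $\psi\circ f\circ\varphi$ fails to be quasiregular for every homeomorphism $\varphi$ of $B^4$ and every embedding $\psi\colon\Omega\to\R^4$.
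\end{Rem}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

The counterpart at infinity of the theorem of Aaltonen and Pankka holds for all acyclic sources.

\begin{Thm}\label{thm:perfect}
Let $X$ be an acyclic $4$-manifold without boundary, and let $f\colon X\to\Omega$ be a proper branched cover onto a domain in $\R^4$. Then $\Omega$ is acyclic. If $B_f$ is compact, then $\Mon_f(\infty)$ is perfect.
\end{Thm}

For $X=B^4$, the first paragraph of the proof is contained in \cite[Section 2]{Zhong}. An Euler characteristic argument is also used in \cite{Zhong}, for the compactified target of a quasiregular map.

\begin{proof}
Let $d$ be the degree of $f$. Poincar\'e duality and pull-back of compactly supported cohomology give a homomorphism $f^!\colon H_j(\Omega;\Z)\to H_j(X;\Z)$ with $f_*f^!=d\cdot\id$. Hence
\begin{equation}\label{eq:torsion}
d\cdot H_j(\Omega;\Z)=0\quad\text{for }j>0.
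\end{equation}
By Alexander duality, $H_3(\Omega;\Z)$ and $H_2(\Omega;\Z)$ are the reduced \v Cech cohomology groups of $S^4\setminus\Omega$ in degrees $0$ and $1$. These are torsion free. Thus $H_j(\Omega;\Z)=0$ for $j\ge2$.

A lift of $f$ to a connected covering space of $\Omega$ is again a proper branched cover, and hence surjective. Since the fibers of $f$ are finite, $f_*\pi_1(X)$ has finite index in $\pi_1(\Omega)$. As $H_1(X;\Z)=0$, it follows that $H_1(\Omega;\Z)$ is finite.

Suppose that a prime $\ell$ divides its order. Then $\Omega$ has a connected normal covering $\Omega'$ whose deck group $\langle t\rangle$ has order $\ell$. The powers of $t-1$ filter the chain complex $C_*(\Omega';\F_\ell)$ with $\ell$ successive quotients, each isomorphic to $C_*(\Omega;\F_\ell)$. So $H_*(\Omega';\F_\ell)$ is finite dimensional, and the Euler characteristics over $\F_\ell$ satisfy
\[
\chi(\Omega')=\ell\,\chi(\Omega).
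\]
On the other hand, $f$ lifts to $\Omega'$, so \eqref{eq:torsion} holds also for $\Omega'$. An abelian group $A$ of bounded exponent is a direct sum of finite cyclic groups, and hence $A\otimes\F_\ell$ and $\operatorname{Tor}(A,\F_\ell)$ have the same dimension. The universal coefficient theorem now gives $\chi(\Omega')=\chi(\Omega)=1$, a contradiction. Thus $\Omega$ is acyclic. Since $H^1_c(\Omega;\Z)\cong H_3(\Omega;\Z)=0$, it has one end.

Suppose now that $B_f$ is compact. Fix a polyhedron $K$ as in Section \ref{sec:mon} with $G_K=\Mon_f(\infty)$. If this group is not perfect, it has a quotient of prime order $\ell$. Since $\Omega$ is acyclic, there is a larger such polyhedron $K'$ for which $H_2(K;\F_\ell)\to H_2(K';\F_\ell)$ vanishes. The dual map $H^2(K';\F_\ell)\to H^2(K;\F_\ell)$ vanishes as well. The duality isomorphisms
\[
H_1(\Omega\setminus K;\F_\ell)\cong H_2(\Omega,\Omega\setminus K;\F_\ell)\cong H^2(K;\F_\ell)
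\]
are natural in $K$. Hence $H_1(\Omega\setminus K';\F_\ell)\to H_1(\Omega\setminus K;\F_\ell)$ is zero, and so is the composition
\[
\pi_1(\Omega\setminus K')\to\pi_1(\Omega\setminus K)\to G_K\to\Z/\ell.
\]
But this composition is surjective, because $G_{K'}=G_K$. This contradiction proves that $\Mon_f(\infty)$ is perfect.
\end{proof}

It remains to identify the group when the source is a ball. The normality and the periodicity established below appear in \cite[Sections 3 and 4]{Zhong}, which builds on \cite{KLT}. We repeat the short arguments.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Identify $B^4$ with $\R^4$. By Theorem \ref{thm:perfect}, $\Omega$ is acyclic and $G=\Mon_f(\infty)$ is perfect. Let $K_1\subset K_2\subset\cdots$ be an exhaustion of $\Omega$ as in Section \ref{sec:mon} with $G_{K_j}=G$. Put $V_j=\Omega\setminus K_j$ and $U_j=f^{-1}V_j$. Each component of $U_j$ covers $V_j$ and is therefore unbounded. Since $\R^4\setminus U_j$ is compact, $U_j$ is connected. Passing to a subsequence, we find radii $r_j$ for which
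\begin{equation}\label{eq:nested}
U_{j+1}\subset\{z\in\R^4:|z|>r_j\}\subset U_j.
\end{equation}

If a loop in $V_{j+1}$ has one closed lift, then it is null-homotopic in $V_j$ by \eqref{eq:nested}, and so all its lifts are closed. Thus the coverings $U_j\to V_j$ are normal for $j\ge2$. Restriction identifies their deck groups with each other, and they are isomorphic to $G$. In particular $|G|=\deg f$. Since $B_f\ne\emptyset$, the group $G$ is non-trivial.

By \eqref{eq:nested}, we have $\varinjlim H^b(U_j;\Z)\cong H^b(S^3;\Z)$. The perfect group $G$ acts trivially on these cyclic groups. Let $H\subset G$ be a subgroup. Cohomology of a finite group commutes with direct limits of coefficients. Hence the Cartan--Leray spectral sequences of the coverings $U_j\to U_j/H$ have the direct limit
\[
E_2^{a,b}=H^a(H;H^b(S^3;\Z))\ \Longrightarrow\ \varinjlim H^{a+b}(U_j/H;\Z).
\]
The right side vanishes for $a+b\ge4$, since $U_j/H$ is a connected non-compact PL $4$-manifold. Therefore the differential
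\begin{equation}\label{eq:period}
H^a(H;\Z)\to H^{a+4}(H;\Z)
\end{equation}
is surjective for $a=0$ and bijective for $a\ge1$.

In particular $H^4(H;\Z)$ is cyclic. This excludes $H\cong\Z/\ell\times\Z/\ell$ for every prime $\ell$, so all abelian subgroups of $G$ are cyclic. By Suzuki's theorem \cite{Suzuki}, \cite[Section 6.3]{Wolf}, a non-solvable finite group with this property has a subgroup of index at most two which is the direct product of a solvable group and $\SL(2,\ell)$, for a prime $\ell\ge5$. Since $G$ is perfect and non-trivial, $G\cong\SL(2,\ell)$.

Let $H$ be the subgroup of upper triangular matrices. For $i\ge1$, the $\ell$-primary part of $H^{2i}(H;\Z)$ consists of the elements of $H^{2i}(\Z/\ell;\Z)\cong\Z/\ell$ fixed by the diagonal matrices. The matrix $\operatorname{diag}(t,t^{-1})$ acts there as multiplication by $t^{\pm2i}$. So this part is non-zero exactly when $\ell-1$ divides $2i$. Taking $a=\ell-1$ in \eqref{eq:period}, we find that $\ell-1$ divides $4$. Hence $\ell=5$ and $\deg f=|\SL(2,5)|=120$.
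\end{proof}

\section{Application to normal domains}\label{sec:app}

Since the map in Theorem \ref{thm:extension} is a product near the boundary, it can be doubled. The one-point fiber then allows us to remove a single point from both the source and the target.

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Let $f\colon\overline{B^4}\to\Delta$ be the extension of $S^3\to P$ given by Theorem \ref{thm:extension}. After composing with a homeomorphism of the ball which is the identity near $S^3$, we have $f^{-1}(f(0))=\{0\}$. Identify the double of $\overline{B^4}$ with $\R^4\cup\{\infty\}$ by inversion in $S^3$. By Freedman's theorem, we may identify the double of $\Delta$ with $\R^4\cup\{\infty\}$ so that the second copy of $f(0)$ is $\infty$.

The double $h$ of $f$ is a local homeomorphism near $S^3$ and a branched cover on both sides of $S^3$. Since $h^{-1}(\infty)=\{\infty\}$, it restricts to a proper branched cover $\R^4\to\R^4$. Finally,
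\[
h\partial B^4=\partial\Delta=\partial hB^4,
\]
so $B^4$ is a normal domain, and $h|_{B^4}$ has degree $120$.
\end{proof}

\end{document}
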